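\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsthm,amssymb,amsmath,mathrsfs,wasysym}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\GG{{\mathbb G}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\sA{{\mathscr A}}
\def\sB{{\mathscr B}}
\def\sL{{\mathscr L}}
\def\sO{{\mathscr O}}
\def\sR{{\mathscr R}}
\def\pp{{\mathfrak p}}
\def\mm{{\mathfrak m}}
\def\del{\partial}
\def\eps{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\diag}{diag}
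\DeclareMathOperator{\Lie}{Lie}
\def\minus{\smallsetminus}
\def\endrk{\hfill$\hexagon$}
\numberwithin{equation}{section}

\begin{document}
\title[Integrable difference systems and $G$-functions]{Integrable difference systems and $G$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coefficients of a nonconfluent Horn series with rational parameters solve an integrable difference system of rank one, and their denominators grow at most exponentially. We find the counterpart of this fact in arbitrary rank. For a system with rational singular hyperplanes whose characteristic variety has no collisions in codimension one, we prove that the solutions generate $G$-functions if and only if the amplitudes in their Stirling expansions are algebraic. If the characteristic points are sufficiently independent, which requires at least as many variables as the rank, then both properties hold automatically. We also compute the spectrum of the $p$-curvature. No integral representation is assumed.
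\end{abstract}
\maketitle

In 1889, Horn~\cite{Horn} proposed to call a power series in several variables hypergeometric when the ratios of its neighboring coefficients are rational functions of the index. The recurrences in the different directions must be compatible, and by the Ore--Sato theorem~\cite{Sato}, this requirement alone forces the coefficients to be, up to elementary factors,
\[
F(s)=\prod_i \Gamma(B_i\cdot s+\kappa_i+1)^{-1},
\]
where the $B_i$ are the rows of an integer matrix $B$. Berkesch, Matusevich and Walther~\cite{BMW} read the $D$-module theoretic properties of Horn series from $B$ and $\kappa$. In particular, a holonomic saturated Horn system is regular exactly when $\sum_iB_i=0$. In that case, Stirling's formula gives, up to a constant,
\begin{equation}\label{eq:stirling}
F(s)\sim x(s)^s g(s),\quad\text{where}\quad x(s)=\prod_i(B_i\cdot s)^{-B_i},\quad g(s)=\prod_i(B_i\cdot s)^{-\kappa_i-1/2}.
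\end{equation}
The map $1/x$ is the Horn--Kapranov uniformization~\cite{Kap}. If $\kappa$ is rational, then the amplitude $g$ is algebraic, and the factorials in $F$ cancel to such an extent that the common denominators of the ratios $F(s)/F(0)$ grow only exponentially.

Most arrays of interest, including contiguous values of $A$-hypergeometric functions and the families of linear forms used in irrationality proofs, satisfy compatible recurrences of higher rank. Their denominators are traditionally estimated by means of an explicit sum or integral. The recurrences alone give only a factorial bound. The goal of this article is to show that, in any rank and under a nondegeneracy condition, compatibility reduces the arithmetic of the solutions to the leading term~\eqref{eq:stirling} of their asymptotics. The analogous statement in one variable is false, see Example~\ref{ex:one variable}.

Let $k$ be a number field, let $s=(s_1,\dots,s_n)$, and set $K=k(s)$ and $T=\GG_m^n$. An \emph{integrable difference system} of rank $r$ is a family of matrices $M_v\in\GL_r(K)$, $v\in\ZZ^n$, such that
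\[
M_{v+w}(s)=M_v(s+w)M_w(s).
\]
Its solutions satisfy $F(s+v)=M_v(s)F(s)$. A \emph{gauge transformation} $G\in\GL_r(K)$ replaces $M_v$ by $G(s+v)M_v(s)G(s)^{-1}$. The \emph{degree} of a rational function is the degree of its numerator minus that of its denominator. Let $e_1,\dots,e_n$ be the standard basis of $\ZZ^n$. We call $M$ \emph{admissible} if it satisfies the following two conditions.
\begin{enumerate}
\item[(A1)] There is a product $d=\ell_1\cdots\ell_q$ of nonconstant affine linear forms with integer coefficients such that the matrices $dM_{\pm e_i}$ are polynomial. Writing $\ell_i=b_i\cdot s+c_i$, we set $\sB=\{b_1,\dots,b_q\}$.
\item[(A2)] There is a gauge transform $M'$ of $M$ whose entries all have degree at most $0$, and one of the matrices $M^\infty_v=\lim_{\eps\to0}M'_v(s/\eps)$ has $r$ distinct eigenvalues.
\end{enumerate}
For Horn series, these correspond to the conditions that $\kappa$ is rational and that $\sum_iB_i=0$.

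The map $v\mapsto M_v^\infty$ is a homomorphism, so the eigenvalues of $M^\infty_v$ are the monomials $x_1^v,\dots,x_r^v$ in certain points $x_1(s),\dots,x_r(s)\in T(\overline K)$. We call these the \emph{characteristic points} of $M$. The closure $\Lambda\subseteq\mathbb A^n\times T$ of their graphs is the \emph{characteristic variety} of $M$. Each $x_j$ gives rise to a formal solution with leading term $x_j(s)^sg_j(s)$, and we call $g_j$ an \emph{amplitude} of $M$, see Definition~\ref{def:amplitude}. We say that $\Lambda$ is \emph{separated} if its sheets do not collide in codimension one, either inside $T$ or at its boundary. This means the following.
\begin{enumerate}
\item[(S1)] The variety $\Lambda$ is nonsingular in codimension one.
\item[(S2)] For each $b\in\sB$, there is a $v\in\ZZ^n$ with $b\cdot v=0$ such that, at the generic point of the hyperplane $b\cdot s=0$, the characteristic polynomial of $M^\infty_v$ is regular and has distinct roots.
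\end{enumerate}

Recall that $\sum_ma_mz^m\in\overline\QQ[[z]]$ is a \emph{$G$-function} if it satisfies a linear differential equation over $\overline\QQ(z)$, and the conjugates and the common denominator of $a_0,\dots,a_m$ grow at most exponentially in $m$. Set $|v|=\sum_i|v_i|$.

\begin{theorem}\label{thm:main}
Let $M$ be an admissible system of any rank whose characteristic variety is separated. The following are equivalent.
\begin{enumerate}
\item\label{item:height} For every $\kappa\in\QQ^n$ there is a constant $C$ such that, for all $N\geq1$, those matrices $M_v(\kappa)$ with $|v|\leq N$ that are defined have a common denominator at most $C^N$, and all conjugates of their entries have absolute value at most $C^N$.
\item\label{item:G} Let $\kappa\in\QQ^n$, and let $v\in\ZZ^n$ satisfy $b\cdot v\neq0$ for all $b\in\sB$. If $F_m\in\overline\QQ{}^r$ and $F_{m+1}=M_v(\kappa+mv)F_m$ for $m\gg0$, then the entries of $\sum_mF_mz^m$ are $G$-functions.
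\item\label{item:pcurv} For almost all primes $\pp$ of $k$, with residue characteristic $p$, and for all $v$, the characteristic polynomial of $M_{pv}$ modulo $\pp$ is obtained from that of $M_v^\infty$ by raising all constants to the $p$th power and replacing each $s_i$ by $s_i^p-s_i$.
\item\label{item:amp} The amplitudes of $M$ are algebraic functions.
\end{enumerate}
\end{theorem}

Condition~\eqref{item:amp} involves only the first two terms of the expansion of the matrices $M'_{e_i}$ at infinity. With enough variables, even this condition can be dropped. We call the characteristic points \emph{independent} if, for each $m\geq2$, no $m$ of them lie in one coset of an algebraic subgroup of $T$ of dimension less than $m$. This holds, for instance, if $n\geq r$ and no ratio $x_j/x_l$ with $j\neq l$ lies in a proper algebraic subgroup.

\begin{theorem}\label{thm:independent}
Let $M$ be an admissible system whose characteristic points are independent. Then \eqref{item:height}--\eqref{item:amp} all hold, whether or not $\Lambda$ is separated.
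\end{theorem}

Example~\ref{ex:elliptic} is a separated system of rank three in two variables for which all four conditions fail. The Bombieri--Dwork conjecture predicts that $G$-functions come from geometry, so the systems that satisfy \eqref{item:height}--\eqref{item:amp} should have integral representations. We do not construct these, and we do not treat confluent systems or multiple characteristic points.

Integrable difference systems are the Mellin transforms of holonomic $D$-modules on $T$, by work of Loeser and Sabbah~\cite{LS}. Under the name of conservative matrix fields, they arose in~\cite{E+} from a computer search for continued fractions with ``factorial reduction,'' a property of the kind in~\eqref{item:height}. Their asymptotics in arbitrary rank are studied in~\cite{W+}, where the arithmetic is explored experimentally. The closest earlier result to~\eqref{item:pcurv} that we know is the theorem of Etingof and Varchenko~\cite{EV} on the $p$-curvature of periodic pencils of flat connections; see also~\cite{TV} for difference equations of geometric origin.

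Our proofs borrow three ideas. The spectrum of the $p$-curvature is viewed as a Lagrangian variety, as in the work of Kontsevich~\cite{Kon} and Bitoun~\cite{Bit}. Rigidity is used to control the $p$-curvature, as in the work of Esnault and Groechenig~\cite{EG}, although here it is the variety $\Lambda$ that is rigid. Finally, we follow a cyclic vector through a family of Gauss norms, in the manner of Christol and Dwork~\cite{CD}. The implication \eqref{item:G}$\Rightarrow$\eqref{item:amp} relies on Diophantine theorems of Chudnovsky, Bombieri, Andr\'e and Bost, which are stated in \S\ref{sec:converse}.

\subsection*{Outline for Part I}
In \S\ref{sec:formal}, we define amplitudes and give examples. In \S\ref{sec:deform}, we prove that $\Lambda$ is rigid under the hypotheses of either theorem.

\subsection*{Outline for Part II}
Rigidity is applied twice: in \S\ref{sec:pcurv} to compute the $p$-curvature, and in \S\ref{sec:lattice} to bound all of the $M_v$ on $p$-adic polydiscs of radius $|p|$. These bounds yield~\eqref{item:height} in \S\ref{sec:heights}. We prove the converse and complete both proofs in \S\ref{sec:converse}.

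\section*{{\bf Part I: \ Characteristic varieties}}

\section{Formal structure at infinity}\label{sec:formal}

In this section, we diagonalize an admissible system formally and extract its amplitudes.

\begin{convention}\label{conv:M}
Throughout, $M$ is admissible, and $\beta=\prod_{i=1}^q(b_i\cdot s)$. After a change of coordinates in $\GL_n(\ZZ)$, we assume that no vector of $\sB$ has a zero coordinate. We call $v\in\ZZ^n$ \emph{separating} if $x_1^v,\dots,x_r^v$ are distinct, and we fix a separating vector $v_0$. The separating vectors form the complement of finitely many subgroups of $\ZZ^n$. Since this complement is nonempty, it contains a coset of a finite index subgroup, minus finitely many hyperplanes. In particular, it contains $n$ linearly independent vectors.\endrk
\end{convention}

Given commuting derivations $\del_1,\dots,\del_n$ of a field $E$, set $\del_v=\sum_iv_i\del_i$. A point $y\in T(E)$ is \emph{Lagrangian} if
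\begin{equation}\label{eq:lagrangian}
\del_v\log y^w=\del_w\log y^v\qquad\text{for all } v,w\in\ZZ^n.
\end{equation}

\begin{lemma}\label{lem:diagonal}
Assume that $E$ is algebraically closed of characteristic zero. Let $h$ be a positive power of $\pi$, and let $\sigma_v=\exp(h\del_v)$ act on $E[[\pi]]$. Suppose that $N_v\in\GL_r(E[[\pi]])$ satisfy $N_{v+w}=\sigma_w(N_v)N_w$, and that $N_{v_0}$ has distinct eigenvalues modulo $\pi$. Then there is a $G\in\GL_r(E[[\pi]])$ such that every $\sigma_v(G)N_vG^{-1}$ is diagonal. Moreover, the joint eigenvalues of the $N_v$ modulo $\pi$ are Lagrangian.
\end{lemma}

\begin{proof}
After conjugation by an element of $\GL_r(E)$, the matrix $N_{v_0}$ is diagonal modulo $\pi$, with entries $\lambda_1,\dots,\lambda_r$. A gauge transformation $1+\pi^iZ$ changes it by $\pi^i[Z,\diag(\lambda_j)]$ modulo $\pi^{i+1}$. We can therefore remove its off-diagonal terms one order at a time, dividing only by the differences $\lambda_j-\lambda_l$. Now use $\sigma_{v_0}(N_v)N_{v_0}=\sigma_v(N_{v_0})N_v$. If the $(j,l)$ entry of $N_v$ is nonzero, then comparison of leading coefficients gives $\lambda_l=\lambda_j$. Hence all $N_v$ are diagonal. Each diagonal entry $u_v$ satisfies $\sigma_w(u_v)/u_v=\sigma_v(u_w)/u_w$, and the coefficient of $h$ in this identity is~\eqref{eq:lagrangian}.
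\end{proof}

Apply Lemma~\ref{lem:diagonal} to $N_v=M'_v(s/\eps)$, with $E=\overline K$ and $h=\pi=\eps$. We see that the $x_j$ are Lagrangian. They are also homogeneous of degree zero, so $\sum_is_i\del_v\log x_j^{e_i}=\sum_is_i\del_i\log x_j^v=0$. In other words,
\begin{equation}\label{eq:conic}
\vartheta=\textstyle\sum_is_i\,d\log x^{e_i}\quad\text{vanishes at the generic points of }\Lambda.
\end{equation}
Write the resulting diagonal entries as
\begin{equation}\label{eq:amplitude}
u_{j,v}=\sigma_{v/2}(x_j^v)\cdot\bigl(1+\eps\,\alpha_j(v)+O(\eps^2)\bigr).
\end{equation}
By~\eqref{eq:lagrangian}, there is locally an analytic function $S$ with $\del_vS=\log x_j^v$. The Taylor expansion of $\exp((S(s+\eps v)-S(s))/\eps)$ is a cocycle that agrees with $\sigma_{v/2}(x_j^v)$ modulo $\eps^2$. Dividing $u_{j,v}$ by it gives a cocycle $1+\eps\alpha_j(v)+O(\eps^2)$. It follows that $\alpha_j(v)$ is additive in $v$ and that $\del_w\alpha_j(v)=\del_v\alpha_j(w)$. Thus $\alpha_j=\sum_i\alpha_j(e_i)\,ds_i$ is a closed algebraic $1$-form.

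\begin{definition}\label{def:amplitude}
The \emph{amplitudes} of $M$ are the functions $g_j=\exp\int\alpha_j$. They are \emph{algebraic} if each $\alpha_j$ equals $dg/g$ for some nonzero $g\in\overline K$.
\end{definition}

Other choices of $M'$ and of the diagonalization multiply the $g_j$ by algebraic functions.

\begin{example}\label{ex:curves}
Let $X$ be a smooth projective curve of genus $g$, let $P\subseteq X(k)$ be finite, and let $x\colon X\minus P\to T$ be a closed embedding. Let $\eta$ be a $1$-form with at most simple poles, all in $P$, and rational residues. Set $\eta_s=\sum_is_i\,d\log x^{e_i}$. Multiplication by the $x^v$ defines a system of rank $2g-2+|P|$ on the cokernel of $d+\eta+\eta_s$, which is the system of contiguity relations of the integrals with kernel $x^s\exp\int\eta$.

Reduction of poles at a point of $P$ divides only by forms $b\cdot s+c$, where $b$ is the order of $x$ at that point and $c\in\QQ$, and each reduction step has degree at most $0$ in $s$. The characteristic points are the images of the zeros of $\eta_s$, so the system is admissible as soon as some monomial separates them. The variety $\Lambda$ is the conormal bundle of $X\minus P$, which is smooth. By the saddle point formula, the amplitudes are the values of $\exp\int\eta$ at the zeros of $\eta_s$, up to algebraic factors.

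For $X=\PP^1$ and $x=(t,f(t))$, with $f$ a general polynomial of degree $r$, we have $\sB=\{(1,0),(0,1),(1,r)\}$ up to sign. Condition (S2) holds, with $x^v$ equal to $f$, $t$ and $f/t^r$ respectively. This gives separated systems of every rank in two variables. For $x=(t-z_1,\dots,t-z_n)$ with $n\geq3$, any two zeros of $\eta_s$ are algebraically independent, so the characteristic points are independent.\endrk
\end{example}

\section{Deformations of the characteristic variety}\label{sec:deform}

In this section, $k'$ is a field with an embedding of $k$, and $K'=k'(s)$. We view the $x_j$ as points of $T(\overline{K'})$. Separatedness and independence are preserved by this base change.

\begin{definition}\label{def:deformation}
A \emph{deformation} of $\Lambda$ consists of Lagrangian points $y_1,\dots,y_r\in T(\overline{K'})$ such that, for all $v\in\ZZ^n$, the trace $t_v=\sum_jy_j^v$ lies in $k'[s,1/\beta]$ and $t_v-\sum_jx_j^v$ has negative degree. It has \emph{second order} if all of these degrees are at most $-2$. It is \emph{trivial} if the $y_j$ are the $x_j$ in some order.
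\end{definition}

Given a deformation, $t_v(s/\eps)$ is a polynomial in $\eps$ with coefficients in $k'[s,1/\beta]$. Expand $y_j(s/\eps)$ as a Puiseux series $\widetilde y_j$ in $\eps$ over $\overline{K'}$. All $\widetilde y_j^{\,v}$ are integral over $k'[s,1/\beta][\eps]$, and by linear independence of characters, we may number them so that $\widetilde y_j$ has constant term $x_j$. These constant terms are distinct, so $\widetilde y_j$ has no conjugate over $\overline{K'}((\eps))$ other than itself. Hence
\begin{equation}\label{eq:expansion}
\widetilde y_j^{\,v}=x_j^v\exp\Bigl(\sum_{i\geq1}\eps^i\xi_{j,i}(v)\Bigr),
\end{equation}
where $\xi_{j,i}(v)\in\overline{K'}$ is additive in $v$ and homogeneous of degree $-i$ in $s$. By~\eqref{eq:lagrangian}, each $\xi_{j,i}$ is a closed $1$-form. Euler's identity now gives
\begin{equation}\label{eq:phi}
d\varphi_{j,i}=(1-i)\,\xi_{j,i},\qquad\text{where}\quad\varphi_{j,i}=\textstyle\sum_as_a\,\xi_{j,i}(e_a).
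\end{equation}
The coefficient of $\eps$ in $t_v(s/\eps)$ is $\sum_jx_j^v\xi_{j,1}(v)$. Using the multiples of $n$ independent separating vectors and Vandermonde's determinant, we see that the deformation has second order if and only if all $\xi_{j,1}$ vanish.

\begin{proposition}\label{prop:independent}
If the characteristic points are independent, then every deformation of $\Lambda$ is trivial.
\end{proposition}

\begin{proof}
Consider the conjugates of some $\widetilde y_j$ over $\overline{K'}(\eps)$, and let $m$ be their number. The field $\overline{K'}(\eps,\widetilde y_j)$ is the function field of a smooth projective curve of degree $m$ over the $\eps$-line. Since $\widetilde y_j^{\,\pm v}$ is integral over $\overline{K'}[\eps]$, its divisor is supported on the at most $m$ points over $\eps=\infty$. This divisor has degree zero, so it vanishes for all $v$ in a subgroup of $\ZZ^n$ of rank at least $n-m+1$. For these $v$, the function $\widetilde y_j^{\,v}$ is a constant, and $x_l^v$ equals that constant for each conjugate $\widetilde y_l$. Thus $m$ of the characteristic points lie in a coset of a subgroup of dimension less than $m$. It follows that $m=1$, that all $\widetilde y_j^{\,v}$ are constant, and that $\widetilde y_j=x_j$.
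\end{proof}

\begin{proposition}\label{prop:separated}
If $\Lambda$ is separated, then every second order deformation of $\Lambda$ is trivial.
\end{proposition}

\begin{proof}
Otherwise, let $i\geq2$ be the least index for which some $\xi_{j,i}$ is nonzero, and write $\xi_j=\xi_{j,i}$ and $\varphi_j=\varphi_{j,i}$. The elementary symmetric functions of the $\varphi_j$ lie in $K'$ and are homogeneous of negative degree. We show that they lie in $R=k'[s]_{(f)}$ for every irreducible polynomial $f$. They are then polynomials, hence zero, so that all $\varphi_j$ vanish. By~\eqref{eq:phi}, this contradicts the choice of $i$.

Suppose first that $f$ does not divide $\beta$, so that $t_v(s/\eps)\in R[\eps]$ for all $v$. Let $A$ be the coordinate ring of $T$ over $R$, and let $I\subseteq A$ be the ideal of $\Lambda$. The ring $A/I$ is finite and torsion free over $R$, so it is regular by (S1), and its module of differentials over $k'$ is projective. By~\eqref{eq:conic}, $\vartheta$ maps to zero in that module. Therefore
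\begin{equation}\label{eq:theta}
\vartheta\equiv\textstyle\sum_la_l\,dh_l\pmod{I\,\Omega_{A/k'}}\qquad\text{for some }a_l\in A,\ h_l\in I.
\end{equation}
Let $\delta_j\colon A\to\overline{K'}$ be the $R$-linear derivation at the point $x_j$ given by $\delta_j(x^v)=x_j^v\xi_j(v)$. For $h\in I$, we have $h(\widetilde y_j)=\eps^i\delta_j(h)+O(\eps^{i+1})$. Each power sum $\sum_jh(\widetilde y_j)^m$ is an $R$-linear combination of the $t_v(s/\eps)$, so its coefficient $\sum_j\delta_j(h)^m$ lies in $R$. Hence $\delta_j(h)$ is integral over $R$. Contracting~\eqref{eq:theta} with $\delta_j$ shows that $\varphi_j=\sum_la_l(x_j)\delta_j(h_l)$ is integral over $R$, as desired.

Now let $f=b\cdot s$ with $b\in\sB$. For this step only, choose lattice coordinates in which $f$ is a multiple of $s_1$. Embed $\overline{K'}$ in the field of Puiseux series in $s_1$ over the algebraic closure $E$ of $k'(s_2,\dots,s_n)$. If $b\cdot v=0$, then $\del_v\log y_j^{e_1}$ has no pole in $s_1$. By~\eqref{eq:lagrangian}, neither does $\del_1\log y_j^v$, so $y_j^v$ has order zero in $s_1$. Thus $t_v(s/\eps)\in R[\eps]$ whenever $b\cdot v=0$.

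Let $w$ be the vector provided by (S2). The polynomial with roots $\widetilde y_j^{\,w}$ has coefficients in $R[\eps]$ and distinct roots modulo $(s_1,\eps)$. By Hensel's lemma, its roots lie in $\sO=E[[s_1,\eps]]$. For arbitrary $v$, the element $\widetilde y_j^{\,v}$ lies in $K'(\eps,\widetilde y_j^{\,w})$, and so in the fraction field of $\sO$. Both it and its inverse are integral over $\sO[1/s_1]$. It is therefore a power of $s_1$ times a unit of $\sO$. Hence $\widetilde y_j^{\,v}/x_j^v$ is a unit of $\sO$, and $\xi_j(v)\in E[[s_1]]$. So every $\varphi_j$ lies in $E[[s_1]]$, and their symmetric functions lie in $R$.
\end{proof}

\section*{{\bf Part II: \ Arithmetic}}

\section{The \texorpdfstring{$p$}{p}-curvature}\label{sec:pcurv}

In this section, we show that the spectrum of the $p$-curvature yields a deformation of $\Lambda$ as $p$ tends to infinity, and that the amplitudes govern its first order term. We freely discard finitely many primes $\pp$ and replace $k$ by a finite extension. The residue field of $\pp$ is $\FF_\pp$, and its characteristic is $p$.

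\subsection{Traces}
Given $v\in\ZZ^n$, let $0=w_0,w_1,\dots,w_{|v|}=v$ be the lattice path that takes all of its steps $\pm e_1$ first, then its steps $\pm e_2$, and so on. By (A1),
\begin{equation}\label{eq:Dv}
D_vM_v\ \text{ is polynomial, where }\ D_v(s)=\textstyle\prod_{t<|v|}d(s+w_t).
\end{equation}
For each factor $\ell$ of $d$, the numbers $\ell(w_t)$ form at most $n$ arithmetic progressions. Their differences are nonzero and independent of $v$ up to sign, by Convention~\ref{conv:M}.

The \emph{$p$-curvature} $\Psi_v$ is the reduction of $M_{pv}$ modulo $\pp$. Translation by $pv$ is trivial modulo $\pp$. Hence $v\mapsto\Psi_v$ is a homomorphism, and gauge transformations and translations by $\ZZ^n$ act on $\Psi_v$ by conjugation. It follows that
\[
\tr\Psi_v=t_{\pp,v}(s^p-s)
\]
for some $t_{\pp,v}\in\FF_\pp(s)$, where $s^p-s=(s_1^p-s_1,\dots,s_n^p-s_n)$.

\begin{lemma}\label{lem:traces}
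For almost all $\pp$ and all $v$, the function $t_{\pp,v}$ lies in $\beta^{-|v|}\FF_\pp[s]$ and has degree at most $0$. Its homogeneous components $t^{(0)}_{\pp,v}$ and $t^{(1)}_{\pp,v}$ of degrees $0$ and $-1$ satisfy
\[
t^{(0)}_{\pp,v}(s^p)=\sum_jx_j^{pv}\qquad\text{and}\qquad t^{(1)}_{\pp,v}(s^p)=\sum_jx_j^{pv}\,\psi_j(v),
\]
where $\psi_j(v)=\alpha_j(v)^p+\del_v^{p-1}\alpha_j(v)$.
\end{lemma}

Up to sign, $\psi_j$ is the $p$-curvature of the rank one connection $d-\alpha_j$. In particular, it is additive in $v$.

\begin{proof}
For a factor $\ell=b\cdot s+c$ of $d$, we have $\prod_{a\in\FF_p}\ell(s+ae_i)=\ell^p-\ell=b\cdot(s^p-s)$. Thus $\beta(s^p-s)\Psi_{\pm e_i}$ is polynomial, which proves the first claim. In the gauge $M'$, the matrix $\Psi_v$ has degree at most $0$ and limit $(M_v^\infty)^p$. This gives the degree of $t_{\pp,v}$ and the formula for $t^{(0)}_{\pp,v}$.

For the last formula, we compute the coefficient of $\eps^p$ in $\tr\Psi_v(s/\eps)$ in two ways. First,
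\[
\tr\Psi_v(s/\eps)=t^{(0)}_{\pp,v}(s^p-\eps^{p-1}s)+\eps^p\,t^{(1)}_{\pp,v}(s^p-\eps^{p-1}s)+O(\eps^{2p}).
\]
The first summand is a series in $\eps^{p-1}$, so for $p>2$ the coefficient is $t^{(1)}_{\pp,v}(s^p)$.

Second, the diagonalization in Lemma~\ref{lem:diagonal} inverts only finitely many elements. It therefore takes place over $A[[\eps]]$ for a finitely generated ring $A\subseteq\overline K$ that is \'etale over $\ZZ[1/2][s]$, and \'etaleness ensures that the $\sigma_{v/2}$ preserve $A[[\eps]]$. We may assume that $A$ contains the integers of $k$ and that $A/\pp A$ is a domain for almost all $\pp$. Reducing modulo $\pp$, we obtain
\[
\tr\Psi_v(s/\eps)=\textstyle\sum_j\Nm(u_{j,v}),\qquad\text{where}\quad\Nm(u)=\prod_{a\in\FF_p}\sigma_{av}(u).
\]
We apply $\Nm$ to the two factors in~\eqref{eq:amplitude}. The series $\Nm(\sigma_{v/2}x_j^v)=\prod_a\sigma_{av}(x_j^v)$ has constant term $x_j^{pv}$. It is even in $\eps$, because changing the sign of $\eps$ exchanges $a$ and $-a$. Next, expand $\Nm(1+\eps z)$, where $z=\alpha_j(v)+O(\eps)$, as a sum over the subsets of $\FF_p$. The proper nonempty subsets fall into free orbits under translation, and summation over an orbit is the operator
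\[
\textstyle\sum_a\sigma_{av}=(\sigma_v-1)^{p-1}=\eps^{p-1}\del_v^{p-1}+O(\eps^p).
\]
Modulo $\eps^{p+1}$, only the empty set, the singletons and $\FF_p$ itself contribute, so $\Nm(1+\eps z)=1+\eps^p\psi_j(v)+O(\eps^{p+1})$. Since $p$ is odd, the coefficient of $\eps^p$ in $\Nm(u_{j,v})$ is $x_j^{pv}\psi_j(v)$.
\end{proof}

\subsection{Passage to characteristic zero}\label{subsec:limit}
We now turn $p$ into a formal variable, using the cataproduct construction of~\cite{Sch}. Choose unramified primes $\pp_\nu$ with $p_\nu\to\infty$, points $a_\nu\in\ZZ^n$, and a nonprincipal ultrafilter on the indices $\nu$. We say that a property holds for \emph{most} $\nu$ if it holds on a set in the ultrafilter.

Let $O_\nu$ be the completed local ring at $\pp_\nu$, and let $\mm_\nu=(p_\nu,s)$ be the maximal ideal of $O_\nu[[s]]$. Let $\sR$ be the inverse limit over $i$ of the ultraproducts of the rings $O_\nu[[s]]/\mm_\nu^i$. The ultraproduct $k'$ of the residue fields has characteristic zero. Hence the same construction applied to the $O_\nu$ gives a ring isomorphic to $k'[[\eps]]$, where $\eps$ is the class of $(p_\nu)$, and
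\[
\sR=k'[[\eps,s]].
\]
Every sequence $f_\nu\in O_\nu[[s]]$ has a limit $f\in\sR$. If $f\neq0$, then for most $\nu$, the $\mm_\nu$-adic order of $f_\nu$ equals the $(\eps,s)$-adic order of $f$. If $f=0$, then that order exceeds any given bound for most $\nu$. Translation by $p_\nu v$ induces the automorphism $\sigma_v\colon s\mapsto s+\eps v$ of $\sR$.

Consider the matrices $M_{p_\nu v}(a_\nu+s)$. At most $q|v|$ of the linear factors of $D_{p_\nu v}(a_\nu+s)$ are nonunits in $O_\nu[[s]]$, and each of those has the form $b\cdot s+cp_\nu$ with $b\in\sB$. So these matrices have limits
\[
L_v\in\GL_r(\sA),\qquad\text{where}\quad\sA=\sR\bigl[(b\cdot s+c\eps)^{-1}\mid b\in\sB,\ c\in k'[[\eps]]\bigr],
\]
and $L_{v+w}=\sigma_w(L_v)L_w$. By Lemma~\ref{lem:traces}, the $t_{\pp_\nu,v}$ have bounded numerators and denominators, so they define an element $t_v\in k'[s,1/\beta]$. Embed $k$ in $k'$ by $c\mapsto(c^{p_\nu}\bmod\pp_\nu)$.

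\begin{lemma}\label{lem:limit}
The $t_v$ are the traces of a deformation $y_1,\dots,y_r$ of $\Lambda$, and the joint eigenvalues of the $L_v$ modulo $\eps$ are the points $y_j(-s)$.
\end{lemma}

\begin{proof}
We have $(a_\nu+s)^{p_\nu}-(a_\nu+s)\equiv s^{p_\nu}-s$ modulo $p_\nu$, and this has limit $-s$. Thus $\tr L_v\equiv t_v(-s)$ modulo $\eps$, and the joint eigenvalues are algebraic over $k'(s)$. By Lemma~\ref{lem:traces}, $t_v-\sum_jx_j^v$ has negative degree. In particular, $L_{v_0}$ has distinct eigenvalues modulo $\eps$. The joint eigenvalues are Lagrangian by Lemma~\ref{lem:diagonal}, applied over an algebraic closure of the fraction field of $k'[[s]]$.
\end{proof}

\begin{proposition}\label{prop:pcurv}
Suppose that the characteristic points are independent, or that $\Lambda$ is separated and the amplitudes are algebraic. Then condition~\eqref{item:pcurv} holds.
\end{proposition}

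\begin{proof}
For $p>r$, condition~\eqref{item:pcurv} says that $t_{\pp,v}=t^{(0)}_{\pp,v}$ for all $v$. As a function of $v$, the difference is a linear combination of at most $2r$ characters. So if it is nonzero, then it is nonzero at some $v\in\{0,\dots,2r-1\}^n$. If this happened for infinitely many $\pp$, then Lemma~\ref{lem:limit} would produce a nontrivial deformation of $\Lambda$. In the first case, this contradicts Proposition~\ref{prop:independent}. In the second case, the $\psi_j$ vanish for almost all $\pp$, so the deformation has second order by Lemma~\ref{lem:traces}. This contradicts Proposition~\ref{prop:separated}.
\end{proof}

\section{Bounds on small polydiscs}\label{sec:lattice}

The $p$-curvature describes $M$ at the generic point of the unit polydisc. Rational points lie in residue polydiscs on which $s^p-s$ vanishes modulo $\pp$, and there the $p$-curvature is singular. In this section, we pass from radius $1$ to radius $|p|$. For $a\in\ZZ_p^n$, let $\|\cdot\|_a$ denote the Gauss norm of the polydisc $|s-a|_\pp\leq|p|_\pp$, extended to rational functions by multiplicativity and to matrices by taking the maximum over all entries.

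\begin{proposition}\label{prop:bounded}
Suppose that~\eqref{item:pcurv} holds and that every second order deformation of $\Lambda$, over any field $k'$, is trivial. Then there is a constant $C$ such that $\|M_v\|_a\leq|p|_\pp^{-C}$ for almost all $\pp$, all $a\in\ZZ_p^n$ and all $v\in\ZZ^n$.
\end{proposition}

\begin{proof}
We may assume that $a\in\ZZ^n$. It is also enough to treat $v\in p\ZZ^n$. Indeed, if $0\leq v_i<p$ for all $i$, then $\|D_vM_v\|_a\leq1$, while at most $qn$ factors of $D_v$ have norm $|p|_\pp$ and the others have norm $1$.

Suppose that the statement fails. Choose $\pp_\nu$ and $a_\nu$, with $p_\nu\to\infty$, such that
\begin{equation}\label{eq:failure}
\sup_v\|M_{p_\nu v}\|_{a_\nu}>|p_\nu|^{-\nu},
\end{equation}
and form the limit $L_v$ of \S\ref{subsec:limit}. By~\eqref{item:pcurv} and Lemma~\ref{lem:limit}, its joint eigenvalues modulo $\eps$ are the $x_j$.

Choose a row vector $c\in\ZZ^r$ that vanishes on no eigenvector of $L_{v_0}$ modulo $\eps$. Let $G$ be the matrix with rows $cL_{iv_0}$ for $0\leq i<r$. It has entries in $\sA$, and its determinant is nonzero modulo $\eps$. Set
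\[
L'_v=\sigma_v(G)L_vG^{-1}\qquad\text{and}\qquad X_v=V\diag(x_1^v,\dots,x_r^v)V^{-1},
\]
where $V$ is the Vandermonde matrix with columns $(1,x_j^{v_0},\dots,x_j^{(r-1)v_0})$. Then $L'_{v_0}$ is a companion matrix, the entries of $X_v$ are homogeneous elements of $k'(s)$ of degree zero, and $L'_v\equiv X_v$ modulo $\eps$.

For real $\lambda\geq1$, let $\ord_\lambda$ be the valuation on the fraction field of $\sR$ that gives weight $1$ to each $s_i$ and weight $\lambda$ to $\eps$. Our main claim is that
\begin{equation}\label{eq:claim}
\ord_1(L'_{\pm e_i})\geq0\qquad\text{for all }i.
\end{equation}
For $f\neq0$, the function $\lambda\mapsto\ord_\lambda f$ is continuous and piecewise linear, with finitely many pieces and integer coefficients. Its eventual slope is the $\eps$-adic order of $f$. Let $\mu(\lambda)$ be the minimum of $\ord_\lambda f$ over the entries $f$ of all the matrices $L'_{\pm e_i}-X_{\pm e_i}$. Then $\mu(\lambda)>0$ for large $\lambda$. If~\eqref{eq:claim} is false, then $\mu(1)<0$, so $\mu$ has a largest zero $\lambda_0=m/l>1$, where $m$ and $l$ are positive integers.

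Substitute $\pi^ls$ for $s$ and $\pi^m$ for $\eps$. This embeds $\sA$ in $S((\pi))$, where $S=k'[s,1/\beta]$. It turns $l\cdot\ord_{\lambda_0}$ into the $\pi$-adic order and $\sigma_v$ into $\exp(\pi^{m-l}\del_v)$, and it leaves $X_v$ unchanged. Since $\mu(\lambda_0)=0$, every $L'_v$ now lies in $\GL_r(k'(s)[[\pi]])$. The reductions $Y_v$ modulo $\pi$ commute, because $m>l$, and $Y_v\neq X_v$ for some $v$. We show that their joint eigenvalues form a second order deformation of $\Lambda$.

First, let $f$ be an entry of $L'_{\pm e_i}-X_{\pm e_i}$ with $\ord_{\lambda_0}f=0$. The right derivative $\rho$ of $\ord_\lambda f$ at $\lambda_0$ is a positive integer. For a power series, the right derivative is the least exponent of $\eps$ among the terms of lowest weight. Applying this to the numerator and denominator of $f$, we see that its reduction modulo $\pi$ has degree $-\rho\lambda_0$ in $s$. This is an integer less than $-1$. Hence $Y_v-X_v$ has degree at most $-2$ for $v=\pm e_i$, and therefore for all $v$. In particular, $Y_{v_0}$ has distinct eigenvalues, so the joint eigenvalues are Lagrangian by Lemma~\ref{lem:diagonal}.

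Second, consider
\[
\sL=G\cdot S((\pi))^r\ \cap\ k'(s)[[\pi]]^r.
\]
This is contained in $S[[\pi]]^r$, and it contains $\gamma S[[\pi]]^r$, where $\gamma$ is $\det G$ divided by its leading power of $\pi$. The identity $\sigma_{-v}(L'_vGz)=G\,\sigma_{-v}(L_vz)$ shows that $\sL$ is stable under $z\mapsto\sigma_{-v}(L'_vz)$. The image of $\sL$ in $S^r$ is thus a finitely generated $S$-module of rank $r$ that is stable under $Y_v$. Since $S$ is normal, $\tr Y_v\in S$.

By hypothesis, this second order deformation is trivial. So the companion matrix $Y_{v_0}$ has the columns of $V$ as eigenvectors, and $Y_v$ acts on the $j$th of them by $x_j^v$. Hence $Y_v=X_v$ for all $v$. This contradiction proves~\eqref{eq:claim}.

Finally, define $G_\nu$ and $L'_{\nu,v}$ from the matrices $M_{p_\nu v}(a_\nu+s)$ by the formulas used for $G$ and $L'_v$. Their entries are quotients of sequences in $O_\nu[[s]]$ whose denominators have nonzero limits. So for most $\nu$, the $\mm_\nu$-adic orders of $G_\nu^{\pm1}$ are bounded below independently of $\nu$, and by~\eqref{eq:claim}, those of the $L'_{\nu,\pm e_i}$ are nonnegative. Translation by $p_\nu\ZZ^n$ preserves the $\mm_\nu$-adic order, so for these $\nu$, all $L'_{\nu,v}$ have nonnegative order. The orders of the $M_{p_\nu v}(a_\nu+s)$ are then bounded below independently of $v$ and $\nu$. The $\mm_\nu$-adic order is the valuation of the norm $\|\cdot\|_{a_\nu}$, so this contradicts~\eqref{eq:failure}.
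\end{proof}

\section{Heights}\label{sec:heights}

In this section, we sum the local estimates. The letter $C$ denotes constants that depend only on $M$ and $\kappa$, and its value may change from line to line.

\begin{proposition}\label{prop:heights}
The conclusion of Proposition~\ref{prop:bounded} implies~\eqref{item:height}, and~\eqref{item:height} implies~\eqref{item:G}.
\end{proposition}

\begin{proof}
Fix $\kappa\in\QQ^n$ and a positive integer $\delta$ with $\delta\kappa\in\ZZ^n$. Let $|v|\leq N$, and assume that $M_v$ is regular at $\kappa$. Let $D$ be the product of those linear factors of $D_v$ that do not vanish at $\kappa$. At most $qn$ factors are omitted, and $DM_v$ is still polynomial. As $\ell$ runs over the factors of $D$, the numbers $\delta\ell(\kappa)$ are nonzero integers of absolute value at most $CN$, and no value occurs more than $qn$ times. Consequently,
\begin{equation}\label{eq:count}
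p^i\text{ divides at most }CN/p^i\text{ of the numbers }\delta\ell(\kappa).
\end{equation}

For a fixed prime $\pp$, Gauss's lemma and~\eqref{eq:Dv} give $|(DM_v)(\kappa)|_\pp\leq C_\pp^N$, where $C_\pp=1$ for almost all $\pp$. By~\eqref{eq:count}, any fixed finite set of primes contributes at most $C^N$ to the common denominator. We choose this set to contain the divisors of $\delta$ and of the coordinates of the vectors in $\sB$, the primes with $C_\pp\neq1$, and the exceptions in Proposition~\ref{prop:bounded}. Among the remaining primes, those with $p>CN$ contribute nothing. For those with $p\leq CN$, we have
\[
|M_v(\kappa)|_\pp\ \leq\ \frac{\|DM_v\|_\kappa}{|D(\kappa)|_\pp}\ =\ \|M_v\|_\kappa\prod_{\ell}\frac{\max(|\ell(\kappa)|_\pp,|p|_\pp)}{|\ell(\kappa)|_\pp}\ \leq\ |p|_\pp^{-C-CN/p^2}.
\]
The last step uses Proposition~\ref{prop:bounded} and~\eqref{eq:count} for $i\geq2$. These bounds hold for all $|v|\leq N$ at once. By Chebyshev's estimate, the logarithm of the common denominator is at most
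\[
CN+\sum_{p\leq CN}\bigl(C+CN/p^2\bigr)\log p=O(N).
\]

Now fix an embedding of $k$ in $\CC$. Choose $\zeta\in\CC^n$ at which the leading forms of the denominators of the $M'_{\pm e_i}$, of the gauge matrix in (A2), and of its inverse are all nonzero. After scaling $\zeta$ by a large constant, the $M'_{\pm e_i}$ are bounded independently of $N$ on the polydisc $|s-N\zeta|\leq2N$, and the gauge matrix and its inverse are bounded there by a polynomial in $N$. Hence
\[
|DM_v|\leq C^NN^{\deg D}\qquad\text{for }|s-N\zeta|\leq N.
\]
The matrix $DM_v$ is a polynomial of degree at most $CN$, and $|\kappa-N\zeta|\leq CN$. By Cauchy's estimates, the same bound holds at $\kappa$ with a larger $C$. On the other hand, $|D(\kappa)|\geq(\deg D/C)^{\deg D}$, because each integer occurs boundedly often among the $\delta\ell(\kappa)$. Since $\deg D\leq qN$ and $(N/m)^m\leq e^N$ for all $m\geq1$, we obtain $|M_v(\kappa)|\leq C^N$. This proves~\eqref{item:height}.

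In the situation of~\eqref{item:G}, we have $F_m=M_{(m-m_0)v}(\kappa+m_0v)F_{m_0}$ for a fixed large $m_0$ and all $m\geq m_0$. So~\eqref{item:height} provides the required growth conditions. The entries of $F_m$ satisfy linear recurrences with polynomial coefficients, so their generating series satisfy linear differential equations.
\end{proof}

\section{\texorpdfstring{$G$}{G}-functions and algebraic amplitudes}\label{sec:converse}

In this section, we prove that~\eqref{item:G} implies~\eqref{item:amp} for every admissible system. Call a set of rational primes \emph{thin} if the sum of $(\log p)/p$ over it converges. A property of primes of $k$ holds \emph{off a thin set} if it holds at all $\pp$ whose residue characteristics lie outside some thin set. We need two known results.

\begin{theorem}[Chudnovsky, Bombieri, Andr\'e; see~\cite{And,DGS}]\label{thm:chudnovsky}
The minimal differential operator of a $G$-function in $k[[z]]$ has nilpotent $p$-curvature off a thin set.\qed
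\end{theorem}

Indeed, this operator has finite global inverse radius, while its generic radius of convergence is $|p|^{1/(p-1)}$ at almost all primes where the $p$-curvature is not nilpotent.

\begin{theorem}[see~\cite{CC,And,Bost}]\label{thm:rank one}
Let $\alpha$ be a closed $1$-form on a smooth variety over $k$. If the $p$-curvature of $d-\alpha$ vanishes off a thin set, then $\alpha=dg/g$ for an algebraic function $g$.
\end{theorem}

\begin{proof}
This is often stated with a finite set of exceptions, so we recall the argument. A subspace of the Lie algebra of a commutative algebraic group over $k$ that is closed under $p$th powers off a thin set is the Lie algebra of an algebraic subgroup. This extension of Bost's theorem is contained in~\cite[\S2.3]{Tang}. On a curve, $\alpha$ is the pullback of a unique invariant form $\omega$ on a suitable generalized Jacobian $J$. The $p$-curvature vanishes when $\alpha$, and hence $\omega$, is fixed by the Cartier operator. In that case the kernel of $\omega-dt/t$ in $\Lie(J\times\GG_m)$ is closed under $p$th powers. The resulting subgroup is isogenous to $J$, so a nonzero integer multiple of $\omega$ is the logarithmic derivative of a character of $J$. In higher dimension, restriction to curves and the Lefschetz theorem show that $d-\alpha$ is regular and has finite monodromy.
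\end{proof}

\begin{proposition}\label{prop:converse}
Condition~\eqref{item:G} implies condition~\eqref{item:amp}.
\end{proposition}

\begin{proof}
Fix $v\in\ZZ^n$ with $\beta(v)\neq0$. We first show that, off a thin set depending on $v$,
\begin{equation}\label{eq:constant}
t_{\pp,iv}(\tau v)\ \text{ is independent of $\tau$ for all $i\in\ZZ$.}
\end{equation}
Set $A(m)=M_v(mv)$, and let $\Phi_m\in\GL_r(k)$ satisfy $\Phi_{m+1}=A(m)\Phi_m$ for large $m$. Let $\theta=z\del_z$. By~\eqref{item:G} and Theorem~\ref{thm:chudnovsky}, the entries of $\sum_m\Phi_mz^m$ are annihilated by an operator $P\in k[z]\langle\theta\rangle$, the least common left multiple of their minimal operators, whose $p$-curvature is nilpotent off a thin set.

Let $\theta$ and $z^{-1}$ act on row vectors $c\in k(m)^r$ by $\theta\cdot c=mc$ and $z^{-1}\cdot c=c(m+1)A(m)$. This matches their action on the sequences $c(m)\Phi_m$, so $P$ annihilates the standard basis vectors. The same is then true modulo almost all $\pp$. If the $p$-curvature of $P$ is nilpotent, then some central element $Q(z^p)(\theta^p-\theta)^l$, with $Q$ a nonzero polynomial, is a left multiple of $P$ modulo $\pp$. Now $\theta^p-\theta$ acts invertibly on $\FF_\pp(m)^r$, and $z^{-p}$ acts by right multiplication by $\Psi_v(mv)$. Thus $Q$ annihilates the inverse of this matrix, whose eigenvalues are therefore constant. This proves~\eqref{eq:constant}.

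Suppose that some amplitude $g_j$ is not algebraic, and fix linearly independent separating vectors $w_1,\dots,w_n$. By Theorem~\ref{thm:rank one}, the set of $p$ such that some $\psi_j(w_a)$ is nonzero at some $\pp$ over $p$ is not thin. For almost all such $\pp$, Lemma~\ref{lem:traces} and Vandermonde's determinant show that $t^{(1)}_{\pp,iw_a}\neq0$ for some $i\in\{1,\dots,r\}$. Enumerate the vectors $v$ with $\beta(v)\neq0$. A finite union of thin sets is thin, so we can choose such primes $\pp_\nu$, with $p_\nu\to\infty$, for which~\eqref{eq:constant} holds for the first $\nu$ of these vectors. Lemma~\ref{lem:limit} gives a deformation in which some $\xi_{l,1}$ is nonzero, and in which $t_{iv}(\tau v)$ is independent of $\tau$ for all $i$ whenever $\beta(v)\neq0$.

Take $v\in\ZZ^n$ such that neither $\beta$ nor the discriminant of the characteristic polynomial of $M^\infty_{v_0}$ vanishes at $s=v$, and choose a place of $\overline{K'}$ over $s=v$. The coefficients of the series $\widetilde y_j^{\,v_0}$ are finite at this place by Hensel's lemma. So are those of every $\widetilde y_j^{\,w}$, as one sees by solving the Vandermonde system given by the traces $t_{w+iv_0}$. We may thus specialize~\eqref{eq:expansion} at $s=v$. There the power sums of the $\widetilde y_j^{\,v}$ are independent of $\eps$, so each $\widetilde y_j^{\,v}$ is independent of $\eps$. This says that $\varphi_{j,i}$ vanishes at $s=v$ for all $j$ and $i$.

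These points $v$ are Zariski dense, so all $\varphi_{j,i}$ vanish identically. By~\eqref{eq:phi}, $\xi_{j,i}=0$ for $i\geq2$. Then $\exp(\eps\,\xi_{l,1}(w))$ is algebraic over $\overline{K'}(\eps)$ for all $w$, which forces $\xi_{l,1}=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:independent}]
Under either hypothesis, every second order deformation of $\Lambda$ is trivial, by Propositions~\ref{prop:independent} and~\ref{prop:separated}. So Propositions~\ref{prop:bounded}, \ref{prop:heights} and~\ref{prop:converse} give the implications \eqref{item:pcurv}$\Rightarrow$\eqref{item:height}$\Rightarrow$\eqref{item:G}$\Rightarrow$\eqref{item:amp}. By Proposition~\ref{prop:pcurv}, \eqref{item:amp} implies~\eqref{item:pcurv} when $\Lambda$ is separated, and~\eqref{item:pcurv} always holds when the characteristic points are independent.
\end{proof}

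We end with two examples that show the role of the hypotheses.

\begin{example}\label{ex:one variable}
The Taylor coefficients of $\exp\int_0^z(1-t^4)^{-1/2}dt$ satisfy
\[
(m+1)(m+2)\,a_{m+2}=a_m+(m-1)(m-2)\,a_{m-2}.
\]
The companion system is admissible. Its characteristic points are the fourth roots of unity, and its amplitudes are algebraic, since its formal solutions have leading terms $\zeta^mm^{-3/2}$ with $\zeta^4=1$. However, $(1-t^4)^{-1/2}dt$ is a nonzero holomorphic form on an elliptic curve, so it is not the logarithmic derivative of an algebraic function. By Theorems~\ref{thm:chudnovsky} and~\ref{thm:rank one}, the series is not a $G$-function. Adding a second variable, with $M_{e_2}$ the identity, gives an admissible system that satisfies (S1) and~\eqref{item:amp} but not~\eqref{item:G}. Thus (S2) cannot be omitted from Theorem~\ref{thm:main}.\endrk
\end{example}

\begin{example}[Example~\ref{ex:curves}, continued]\label{ex:elliptic}
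Let $\lambda\in k$ with $\lambda\neq0$ and $\lambda^3\neq27$. The curve
\[
z_1+z_2+z_3=\lambda,\qquad z_1z_2z_3=1
\]
has genus one and three punctures, and $x=(z_1,z_2)$ embeds it in $\GG_m^2$. Let $\eta$ be a holomorphic form on its compactification. We obtain a system of rank three in two variables, with $\sB=\{(2,-1),(-1,2),(-1,-1)\}$.

For $b=(2,-1)$, take $x^v=z_1z_2^2=z_2/z_3$. On $b\cdot s=0$, one characteristic point is at a puncture, where $z_2/z_3=-1$. The other two have $z_1=\lambda/3$, and they are exchanged by swapping $z_2$ and $z_3$. Our assumptions on $\lambda$ ensure that $z_2\neq\pm z_3$ at these points. By symmetry, (S2) holds, so the system is admissible and $\Lambda$ is separated. The amplitudes are algebraic only for $\eta=0$. By Theorem~\ref{thm:main}, conditions \eqref{item:height}--\eqref{item:amp} hold for $\eta=0$ and fail for every other $\eta$, although $\Lambda$ does not depend on $\eta$. The characteristic points cannot be independent here, since $n=r-1$.\endrk
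\end{example}

\end{document}
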